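\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\tw}{tw}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{Erd\H{o}s--P\'osa}

\title{A Polynomial Constant in the Tight\\ Erd\H{o}s--P\'osa Function for Planar Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a planar graph $H$. Cames van Batenburg, Huynh, Joret, and Raymond proved that if a graph has at most $k$ disjoint models of $H$, then $c(H)\,k\log(k+1)$ vertices suffice to meet all its models of $H$. Their proof gives no computable bound on $c(H)$, and they asked whether a polynomial in $|H|$ is possible. We show that it is: one can take $c(H)=O(r^2\log^{14}r)$ whenever treewidth $r\ge2$ forces an $H$-minor. The proof extends to rooted models of plane graphs with roots on the outer face, which confirms a conjecture of Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis. It also shows that a treewidth of $O(r^2\log^{14}r\cdot k\log(k+1))$ is enough to force $k$ disjoint subgraphs of treewidth at least~$r$.
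\end{abstract}

\section{Introduction}

The theorem of Erd\H{o}s and P\'osa~\cite{EP} says that a graph without $k$ disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices. We study the quantitative side of its extension to graph minors.

An \emph{$H$-model} in a graph $G$ assigns to each vertex $x$ of $H$ a connected subgraph $M_x$ of $G$, so that these subgraphs are disjoint and some edge joins $M_x$ to $M_y$ whenever $xy\in E(H)$. We write $\nu_H(G)$ for the largest number of vertex-disjoint $H$-models in $G$, and $\tau_H(G)$ for the smallest number of vertices that meet all of them. A function $f$ is a \emph{bounding function} for $H$-models if $\tau_H(G)\le f(\nu_H(G))$ for all $G$.

Robertson and Seymour~\cite{RS} proved that a bounding function exists exactly when $H$ is planar. For arbitrary planar $H$, the two best bounds so far are incomparable. Chekuri and Chuzhoy~\cite{CC13,CC16} obtained $|H|^{O(1)}k\log^d(k+1)$, where $d$ is a large absolute constant. Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR} obtained $c(H)\,k\log(k+1)$. The latter has the right order in $k$ unless $H$ is a forest, but its constant comes from a non-constructive argument. The authors of~\cite{CHJR} asked whether $c(H)$ can be polynomial in $|H|$, so that one bound has the advantages of both. We answer this question.

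\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $H$ be a planar graph, and let $r\ge2$ be an integer such that every graph of treewidth at least $r$ has an $H$-minor. Then
\[
f(k)=C\,r^2(\log r)^{14}\cdot k\log(k+1)
\]
is a bounding function for $H$-models. In particular, one can take $c(H)=|H|^{O(1)}$.
\end{theorem}

The last assertion follows from the Polynomial Grid Minor Theorem, because $H$ is a minor of the $2|H|\times2|H|$ grid~\cite{RST}. The version of Chuzhoy and Tan~\cite{CT} gives $c(H)\le|H|^{18+o(1)}$, and a recent preprint of Hajiaghayi~\cite{Haj} lowers this to $|H|^{12+o(1)}$.

Polynomial growth cannot be avoided. If $H$ consists of $s$ disjoint triangles, then $\nu_H(G)\le\nu_{K_3}(G)/s$ and $\tau_H(G)\ge\tau_{K_3}(G)-O(s\log s)$. The $\Omega(k\log k)$ lower bound for cycles~\cite{EP} then gives $c(H)=\Omega(|H|)$. We do not determine the best degree of the polynomial, and we have not optimized the power of $\log r$. Unlike~\cite{CHJR}, we do not give an algorithm.

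Bounds of the right order in $k$ with good constants were known for special graphs $H$, such as cycles~\cite{MNSW} and trees~\cite{DJMM}. Our proof follows neither these papers nor~\cite{CHJR}. In particular, it uses no orchards and no bound on the size of minor-minimal obstructions. Before outlining it, we state the more general results that it yields.

\section{Consequences of our results}\label{sec:cons}

The first result below is proved in Section~\ref{sec:reduction}, and the other two in Section~\ref{sec:cor}. For integers $r\ge2$ and $k\ge0$, let
\[
\varphi_r(k):=r^2(\log r)^{14}\,k\log(k+1).
\]

\subsection*{Packing and covering connected subgraphs}

A \emph{bramble} is a collection of vertex sets of connected subgraphs, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a set meeting all its members. It is an \emph{$S$-bramble} if all its members meet the set $S$. For a family $\F$ of subgraphs of $G$, let $\nu(\F)$ be the largest number of vertex-disjoint members, and let $\tau(\F)$ be the least size of a vertex set meeting all members.

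\begin{theorem}\label{thm:general}
Let $G$ be a graph, let $S\subseteq V(G)$, and let $r\ge2$ be an integer. Let $\F$ be a family of connected subgraphs of $G$, each meeting $S$. Suppose that every subgraph of $G$ with an $S$-bramble of order greater than $r$ contains a member of $\F$. Then $\tau(\F)=O(\varphi_r(\nu(\F)))$, with an absolute implied constant.
\end{theorem}

\subsection*{Rooted minors}

Let $T\subseteq V(H)$ and $S\subseteq V(G)$. An \emph{$(H,T)$-model} in $(G,S)$ is an $H$-model in which $M_x$ meets $S$ for every $x\in T$. Hodor, La, Micek, and Rambaud~\cite{HLMR} proved that these models have a bounding function when $H$ is a connected plane graph and $T$ lies on its outer face. Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis~\cite{DHMMRS} record a bound of $k^{33+o(1)}$ and conjecture that $O(k\log k)$ holds~\cite[Conjecture~41]{DHMMRS}. They verify this for a triangle with one root. We prove the conjecture, again with a polynomial constant, whether or not $H$ is connected.

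\begin{corollary}\label{cor:rooted}
There is an absolute constant $C$ such that the following holds for every plane graph $H$ and every set $T$ of vertices on its outer face. If $(G,S)$ has at most $k$ disjoint $(H,T)$-models, then some set of at most $C|H|^C\,k\log(k+1)$ vertices meets all $(H,T)$-models in $(G,S)$.
\end{corollary}

\subsection*{Disjoint subgraphs of large treewidth}

\begin{corollary}\label{cor:tw}
There is an absolute constant $C$ such that, for all integers $r\ge2$ and $k\ge1$, every graph of treewidth at least $C\varphi_r(k)$ has $k$ vertex-disjoint subgraphs of treewidth at least $r$.
\end{corollary}

The threshold in~\cite{CHJR} is $s(r)\,k\log(k+1)$, with no bound on $s$. Chekuri and Chuzhoy~\cite{CC13} proved the thresholds $kr^2\log^{O(1)}(kr)$ and $k^3r\log^{O(1)}(kr)$. Corollary~\ref{cor:tw} keeps the near-quadratic dependence on $r$ of the first of these and is optimal in $k$. It does not settle their conjecture that $kr$ suffices up to logarithmic factors.

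\section{Overview of the proof}\label{sec:overview}

We write $\log$ for the logarithm in base $2$, and $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. Graphs are finite and simple. Multigraphs may have parallel edges, which count towards degrees but do not affect treewidth. From now on, all implied constants are absolute.

A set $Y\subseteq V(G)$ \emph{$D$-shatters} a set $S\subseteq V(G)$ if each component of $G-Y$ contains at most $D$ vertices of $S$. All our results rest on the following statement.

\begin{theorem}[Main technical theorem]\label{thm:tech}
There is an absolute constant $C_0\ge1$ such that, for every integer $r\ge2$, some positive integer $D\le C_0r^2(\log r)^{14}$ has the following property. Let $S$ be a set of $n$ vertices of a graph $G$, and suppose that no set of at most $n/4$ vertices $D$-shatters $S$. Then $G$ contains at least
\[
\frac{n}{C_0\,r^2(\log r)^8\log n}
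\]
vertex-disjoint subgraphs, each having an $S$-bramble of order greater than $r$.
\end{theorem}

The hypothesis implies $n>D$. Note that the logarithm is that of $|S|$ rather than $|G|$. This is why we never need to reduce the size of $G$, which is where computability is lost in~\cite{CHJR}.

The \emph{ply} of an indexed family of subgraphs is the largest number of its members that share a vertex. We first join vertices of $S$ by a family of paths of ply $O(\log r)$. The pairs of ends form a multigraph $K$ on $S$ that cannot be cut into small pieces by deleting few edges. Such a multigraph has a subgraph of large treewidth with only $r^{1+o(1)}\log n$ edges. Since the ply is small, the corresponding paths carry an $S$-bramble of large order.

We would like to remove these paths, along with all paths that meet them, and repeat. The obstacle is that one path may meet all the others, as happens in a grid. We therefore shorten the paths simultaneously, so that each meets at most $M=r^{1+o(1)}$ others and so that, roughly speaking, a path is shortened only if it still meets about $M$ others. Brouwer's fixed point theorem provides such a choice. If few paths are shortened, then most of $K$ survives. If many are, then the intersection graph of the paths is dense, and it has small subgraphs of large treewidth of its own.

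Several ingredients come from earlier work. The construction of $K$ is a small-set version of the cut-matching game of Khandekar, Rao, and Vazirani~\cite{KRV}, analysed with the entropy potential of Khandekar, Khot, Orecchia, and Vishnoi~\cite{KKOV}. This game is also used in~\cite{CC16}. Paths of small ply certify large treewidth in the grid-like minors of Reed and Wood~\cite{RW}. As in~\cite{CHJR}, the factor $\log k$ comes from minors of logarithmic size in dense graphs~\cite{FJTW,Mon}. We need polynomial constants for these, so we prove a suitable version here. To our knowledge, the shortening argument is new.

Section~\ref{sec:prelim} lists the results we quote, and Section~\ref{sec:reduction} derives Theorems~\ref{thm:general} and~\ref{thm:main} from Theorem~\ref{thm:tech}. Sections~\ref{sec:game}--\ref{sec:small} develop the tools, which are combined in Section~\ref{sec:tech}. The corollaries are proved in Section~\ref{sec:cor}.

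\section{Preliminaries}\label{sec:prelim}

We use the standard definitions of tree-decompositions and of the treewidth $\tw(G)$.

\begin{theorem}[Seymour and Thomas~\cite{ST}]\label{thm:duality}
A graph has treewidth at least $r$ exactly when it has a bramble of order greater than $r$.
\end{theorem}

\begin{theorem}[Mader~\cite{Mad}; see~\cite{CGGGLS} for this form]\label{thm:mader}
Let $\mathcal P$ be a partition of a set of vertices of $G$, and let $\nu$ be the largest number of vertex-disjoint paths whose two ends lie in different parts of $\mathcal P$. Then some set of at most $2\nu$ vertices meets all such paths.
\end{theorem}

The existence of cubic expanders gives the following well-known fact (see~\cite{GM}).

\begin{lemma}\label{lem:cubic}
There is a constant $a_0$ such that, for every integer $t\ge2$, some graph of maximum degree at most $3$ with at most $a_0t$ vertices has treewidth at least $t$.
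\end{lemma}

Given a tree-decomposition, the \emph{trace} of a subgraph or a model is the set of nodes whose bags meet it. The trace of a connected subgraph, or of a model of a connected graph, is a subtree. Models with disjoint traces are disjoint.

\begin{lemma}[see {\cite[Section~8]{RS}}]\label{lem:trees}
Consider families of subtrees of a fixed tree.
\begin{enumerate}
\item[(i)] If a family does not have $q$ disjoint members, then fewer than $q$ nodes meet all its members.
\item[(ii)] If each of $s$ families has $sq$ disjoint members, then one can choose $q$ members from each family so that all $sq$ chosen subtrees are disjoint.
\end{enumerate}
\end{lemma}

The next observation turns the treewidth of an auxiliary graph into a bramble.

\begin{lemma}\label{lem:lift}
Let $p,r$ be positive integers and let $J$ have treewidth at least $pr$. Let $(B_v)_{v\in V(J)}$ be a family of connected subgraphs of some graph, of ply at most $p$, such that $B_u$ meets $B_v$ whenever $uv\in E(J)$. Then $\bigcup_vB_v$ has treewidth at least $r$. If every $B_v$ meets a set $S$, then $\bigcup_vB_v$ has an $S$-bramble of order greater than $r$.
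\end{lemma}

\begin{proof}
Take a bramble of order greater than $pr$ in $J$, and replace each member $X$ by $\bigcup_{v\in X}V(B_v)$. The new sets are connected and pairwise intersect. Any $r$ vertices meet at most $pr$ of the subgraphs $B_v$, so they miss one of the new sets. Both assertions follow.
\end{proof}

\section{From the main technical theorem to the main theorem}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k:=\nu(\F)$. We may assume $k\ge1$. Let $Z$ be a smallest set meeting all members of $\F$, let $n:=|Z|$, and let $D$ be given by Theorem~\ref{thm:tech}. If $n\le2kD$ we are done, so suppose $n>2kD$.

Every member of $\F$ contains a $Z$--$S$ path. Hence every set meeting all $Z$--$S$ paths has at least $n$ vertices. By Menger's theorem, there are disjoint paths $(P_z)_{z\in Z}$, where $P_z$ goes from $z$ to $S$. Let $S'$ be the set of their $n$ ends in $S$.

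Suppose that $Y$ $D$-shatters $S'$. Let $Y'$ consist of $Y$ and all $z\in Z$ such that $P_z$ meets $Y$. Then $|Y'|\le2|Y|$. If $z\in Z\setminus Y'$, then all of $P_z$ lies in one component of $G-Y$. Thus each component of $G-Y$ contains at most $D$ vertices of $Z\setminus Y'$. At most $k$ of these components contain a member of $\F$, and adding their vertices in $Z\setminus Y'$ to $Y'$ gives a set that meets all members of $\F$. Therefore $n\le2|Y|+kD$, and so $|Y|>n/4$.

We can thus apply Theorem~\ref{thm:tech} to $S'$. Each of the resulting subgraphs contains a member of $\F$, so
\[
n\le x\log n,\qquad\text{where }x:=C_0r^2(\log r)^8k.
\]
Since $\log n\le2\sqrt n$, we get $n\le4x^2$. Hence $n\le2x\log(2x)=O(\varphi_r(k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=\nu_H(G)$, where again we may assume $k\ge1$. Let $\F$ be the family of connected subgraphs of $G$ of treewidth at least $r$. Then $\nu(\F)\le k$. By Theorems~\ref{thm:duality} and~\ref{thm:general} with $S=V(G)$, there is a set $Y$ of $O(\varphi_r(k))$ vertices such that $G-Y$ has a tree-decomposition with bags of size at most $r$.

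Let $H_1,\dots,H_s$ be the components of $H$. As $H$ is a minor of $K_{r+1}$, we have $s\le r+1$. If every $H_i$ had $s(k+1)$ models in $G-Y$ with disjoint traces, then Lemma~\ref{lem:trees}(ii) would give $k+1$ disjoint $H$-models. So by Lemma~\ref{lem:trees}(i), for some $i$ all $H_i$-models in $G-Y$ are met by fewer than $s(k+1)$ bags. These bags have $O(r^2k)$ vertices in total, and together with $Y$ they meet all $H$-models in $G$.
\end{proof}

\section{Routing matchings}\label{sec:game}

A \emph{$D$-partition} of a set is a partition into parts of size at most $D$. An edge \emph{crosses} a partition if its ends lie in different parts.

\begin{lemma}\label{lem:game}
Let $D,p$ be positive integers with $p\ge32\log(D+1)+1$. Let $S$ be a set of $n$ vertices of $G$ that is not $D$-shattered by any set of at most $n/4$ vertices. Then there are a multigraph $K$ with vertex set $S$ and paths $(Q_e)_{e\in E(K)}$ in $G$, where $Q_e$ joins the ends of $e$, such that
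\begin{enumerate}
\item[(i)] $K$ has maximum degree at most $p$, and the paths have ply at most $p$;
\item[(ii)] every $D$-partition of $S$ is crossed by more than $n/64$ edges of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_0$ be the edgeless graph on $S$. Suppose that $K_i$ has been defined and violates (ii), and let $\mathcal P_i$ be a $D$-partition crossed by at most $n/64$ of its edges. A set meeting all paths of $G$ between different parts of $\mathcal P_i$ $D$-shatters $S$. By Theorem~\ref{thm:mader}, there are therefore at least $n/8$ disjoint such paths. Their pairs of ends form a matching, which we add to $K_i$ to obtain $K_{i+1}$. Each round raises the degrees and the ply by at most one. It thus suffices to show that $i\le32\log(D+1)$ whenever $K_i$ violates (ii).

Define doubly stochastic matrices $A_i$, indexed by $S\times S$, as follows. The matrix $A_0$ is the identity. To obtain $A_{i+1}$ from $A_i$, replace columns $x$ and $y$ by their average for each edge $xy$ of the new matching. Let
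\[
\Psi_i:=\sum_{u,x\in S}A_i(u,x)\log\frac1{A_i(u,x)},
\]
where zero entries contribute $0$. Thus $\Psi_0=0$.

Suppose that $K_i$ violates (ii). Call a position $(u,x)$ \emph{external} if $u$ and $x$ lie in different parts of $\mathcal P_i$, and let $\lambda_x$ be the sum of the external entries in column $x$ of $A_i$. Follow the construction of $A_i$ from $A_0$, keeping $\mathcal P_i$ fixed. The sum of the external entries starts at $0$. Averaging two columns from the same part does not change it, and averaging two columns from different parts raises it by at most $1$. Hence
\begin{equation}\label{eq:leak}
\sum_{x\in S}\lambda_x\le n/64 .
\end{equation}
Each row has at most $D$ non-external entries. Their sum is at most $1$, so they contribute at most $\log(D+1)$ to $\Psi_i$. Every nonzero entry of $A_i$ is at least $2^{-i}$. Together with \eqref{eq:leak}, this gives
\begin{equation}\label{eq:upper}
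\Psi_i\le n\log(D+1)+in/64 .
\end{equation}

Now let $xy$ be an edge of the matching added to $K_i$. For $u\in S$, write $\alpha=A_i(u,x)$ and $\beta=A_i(u,y)$. Averaging these two entries raises the potential by
\[
\alpha\log\frac{2\alpha}{\alpha+\beta}+\beta\log\frac{2\beta}{\alpha+\beta}.
\]
By Gibbs' inequality, this is at least $\alpha\log(2\theta)+\beta\log(2-2\theta)$ for every $\theta\in(0,1)$. Taking $\theta=1/2$ and $\theta=3/4$ shows that it is at least $\max\{0,\alpha/2-\beta\}$. We use the second bound for the rows $u$ in the part containing $x$, and the first for all other rows. Since $y$ lies in another part, the edge $xy$ contributes at least $(1-\lambda_x)/2-\lambda_y$. Summing over the matching and using \eqref{eq:leak}, we obtain
\[
\Psi_{i+1}-\Psi_i\ge n/16-n/64=3n/64 .
\]
The same holds in all earlier rounds, so $\Psi_i\ge3in/64$. Comparing with \eqref{eq:upper} gives $i\le32\log(D+1)$.
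\end{proof}

\section{Shortening paths}\label{sec:trim}

The \emph{intersection graph} of a family $(Q_e)_{e\in E}$ has vertex set $E$, and distinct $e,f$ are adjacent if $Q_e$ and $Q_f$ share a vertex.

\begin{lemma}\label{lem:trim}
Let $(Q_e)_{e\in E}$ be a finite family of paths in $G$ of ply at most $p$, each with a specified first end, and let $M\ge p\ge1$. Then there are nonempty initial segments $Q'_e$ of the paths $Q_e$ whose intersection graph $J$ has maximum degree at most $M$ and satisfies
\[
|\{e\in E:Q'_e\ne Q_e\}|\le\frac{2(\|J\|+p|E|)}{M}.
\]
\end{lemma}

\begin{proof}
We let the segments have real lengths. Consider a point $x$ of the box $\prod_{e\in E}[1,|Q_e|]$. If $z$ is the $j$-th vertex of $Q_e$, let
\[
w_e(z):=\min\{1,\max\{0,x_e-j+1\}\},
\]
and let $w_e(z):=0$ if $z$ is not on $Q_e$. Thus the first $\lfloor x_e\rfloor$ vertices of $Q_e$ have weight $1$, and at most one vertex has weight strictly between $0$ and $1$. For distinct $e,f\in E$, let
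\[
w_{ef}:=\max_{z\in V(G)}w_e(z)w_f(z),\qquad\text{and let}\qquad d_e:=\sum_{f\ne e}w_{ef}.
\]
These are continuous functions of $x$. Map $x$ to the point whose $e$-th coordinate is the element of $[1,|Q_e|]$ closest to $x_e+M-d_e$. This is a continuous map from the box to itself, so it has a fixed point by Brouwer's theorem. From now on, $x$ is this fixed point.

If $d_e>M$, then $x_e=1$. But then $w_e$ is supported on a single vertex, so $d_e\le p-1$, a contradiction. Hence $d_e\le M$ for all $e$. Moreover, if $d_e<M$, then $x_e=|Q_e|$.

Let $Q'_e$ consist of the first $\lfloor x_e\rfloor$ vertices of $Q_e$. Then $ef\in E(J)$ if and only if $w_{ef}=1$, so $J$ has maximum degree at most $M$. If $0<w_{ef}<1$, then one of $Q_e,Q_f$ contains the vertex of fractional weight of the other. There are at most $p|E|$ such unordered pairs. It follows that $\sum_ed_e\le2(\|J\|+p|E|)$. Since $d_e=M$ whenever $Q'_e\ne Q_e$, the lemma follows.
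\end{proof}

\section{Small subgraphs of large treewidth}\label{sec:small}

We begin with dense graphs. We build a clique model by repeatedly removing a connected dominating set, as in~\cite{HW,GNTT}, while keeping the radius of each set logarithmic. The radius is controlled by the standard device of maximizing $\|L\|/|L|^{1+\gamma}$ over subgraphs $L$ (see, for instance,~\cite{Tom}).

\begin{lemma}\label{lem:dense}
There is an absolute integer $a\ge1$ with the following property. Let $t,\Delta,n\ge2$ be integers, and let $d>0$ satisfy $d^2\ge at\Delta\log\Delta$. Let $J$ be a graph with at most $n$ vertices, maximum degree at most $\Delta$, and more than $d|J|$ edges. Then $J$ has a subgraph of treewidth at least $t$ with at most $at\log t\log n$ edges.
\end{lemma}

\begin{proof}
Let $F$ be the graph given by Lemma~\ref{lem:cubic}, with vertex set $\{1,\dots,q\}$, where $q\le a_0t$. We take $a\ge576a_0$ and set
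\[
\gamma:=\frac1{\log n},\qquad \delta:=\frac1{4q},\qquad d_0:=\frac d4,\qquad R:=\lceil\log(1+1/\delta)\log n\rceil .
\]
Note that $1\le d_0\le\Delta$. For a nonempty subgraph $L$ of $J$, let $\Phi(L):=\|L\|/|L|^{1+\gamma}$. Since $n^\gamma=2$, we have $\Phi(J)\ge d/2$.

Call $L$ \emph{extremal} if none of its nonempty subgraphs has a larger value of $\Phi$. If $L$ is extremal and $A$ is a set of $\xi|L|$ of its vertices, then $\|L-A\|\le(1-\xi)^{1+\gamma}\|L\|\le(1-\xi)\|L\|$. Therefore
\begin{equation}\label{eq:extremal}
\text{at least }\frac{|A|}{|L|}\,\|L\|\text{ edges of $L$ have an end in $A$.}
\end{equation}
In particular, $L$ has minimum degree at least $\Phi(L)$.

We construct extremal subgraphs $J_0\supseteq J_1\supseteq\dots\supseteq J_q$ of $J$ and rooted trees $T_1,\dots,T_q$ such that
\begin{itemize}
\item $\Phi(J_i)\ge(1-\delta)^{2i}d/2$, and
\item $T_i$ is a subgraph of $J_{i-1}-V(J_i)$ of depth at most $3R$, and every vertex of $J_i$ has a neighbor in $T_i$.
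\end{itemize}
Observe that $(1-\delta)^{2q}d/2\ge d_0$. Let $J_0$ be a subgraph of $J$ maximizing $\Phi$. Now let $1\le i\le q$, and suppose that $L:=J_{i-1}$ has been constructed.

\smallskip
\emph{Step 1: a dense ball.} Fix $v\in V(L)$. Let $B_j$ be the set of vertices at distance at most $j$ from $v$ in $L$, and let $y_j:=\log(|L|/|B_j|)\ge0$. By \eqref{eq:extremal} with $A=B_j$,
\[
\Phi(L[B_{j+1}])\ge2^{(1+\gamma)y_{j+1}-y_j}\,\Phi(L).
\]
We claim that $(1+\gamma)y_{j+1}-y_j\ge-\delta$ for some $0\le j<R$. If not, then $(1+\gamma)(y_{j+1}+\delta/\gamma)<y_j+\delta/\gamma$ for all such $j$. Since $(1+\gamma)^R\ge2^{\gamma R}\ge1+1/\delta$ and $y_0\le1/\gamma$, we get the contradiction
\[
\frac{1+\delta}{\gamma}\le(1+\gamma)^R\Bigl(y_R+\frac\delta\gamma\Bigr)<y_0+\frac\delta\gamma\le\frac{1+\delta}{\gamma}.
\]
Fix $j$ as in the claim and let $B:=L[B_{j+1}]$. Then $\Phi(B)\ge(1-\delta)\Phi(L)\ge d_0$. In particular, $\|B\|\ge d_0|B|$ and $|B|\ge d_0$.

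\smallskip
\emph{Step 2: a dominating tree.} Let $W$ be the set of vertices of degree at least $d_0$ in $B$. Since $L$ has minimum degree at least $d_0$, we have $B_j\subseteq W$. Select each vertex of $B$ independently with probability $(\ln d_0)/d_0$. Then add $v$ and every vertex of $W$ that has no selected neighbor. Taking expectations, we find a set $X\ni v$ such that every vertex of $W\setminus X$ has a neighbor in $X$ in the graph $B$, and
\[
|X|\le1+\frac{1+\ln d_0}{d_0}\,|B|\le\frac{3\log\Delta}{d_0}\,|B| .
\]
Form an auxiliary graph on $X$ by joining vertices at distance at most $3$ in $B$. For $u\in X$, a shortest $v$--$u$ path in $B$ has length at most $R$, and its internal vertices lie in $B_j\subseteq W$. Replacing each internal vertex by a vertex of $X$ at distance at most $1$ from it gives a $v$--$u$ walk in the auxiliary graph, once consecutive repetitions are removed. Hence the auxiliary graph has a spanning tree of depth at most $R$ rooted at $v$.

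Replace the edges of this tree by paths of length at most $3$ in $B$, and let $T_i$ be a breadth-first search tree of their union, rooted at $v$. Then $T_i$ contains $X$, has depth at most $3R$, and has at most $3|X|$ vertices.

\smallskip
\emph{Step 3: removing the tree.} The number of edges of $B$ with an end in $T_i$ is at most
\[
3\Delta|X|\le\frac{9\Delta\log\Delta}{d_0^2}\,\|B\|\le\frac{144}{at}\,\|B\|\le\delta\|B\| .
\]
So $B-V(T_i)$ is nonempty and $\Phi(B-V(T_i))\ge(1-\delta)^2\Phi(L)$. Let $J_i$ be a subgraph of $B-V(T_i)$ maximizing $\Phi$. It has minimum degree at least $d_0$. Its vertices therefore lie in $W\setminus X$ and have neighbors in $T_i$. This completes the construction.

\smallskip
The trees $T_1,\dots,T_q$ are disjoint, and any two of them are joined by an edge. For each edge $ij$ of $F$, take an edge between $T_i$ and $T_j$, along with the two tree paths from its ends to the roots. The union of these paths and edges, together with the roots, has $F$ as a minor. It has at most $\frac32q(6R+1)=O(t\log t\log n)$ edges, which proves the lemma if $a$ is large enough.
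\end{proof}

Next we treat multigraphs like the one in Lemma~\ref{lem:game}. They may be sparse, but ball growing produces a dense auxiliary graph to which Lemma~\ref{lem:dense} applies.

\begin{lemma}\label{lem:sparse}
There is an absolute integer $b\ge512^2a$ with the following property. Let $t\ge2$, $p$, and $D$ be positive integers with $p\ge32\log(D+1)$ and $D\ge bt^2p^{12}$. Let $K$ be a multigraph on $n$ vertices with maximum degree at most $p$, such that every $D$-partition of $V(K)$ is crossed by more than $n/128$ edges. Then $K$ has a subgraph of treewidth at least $t$ with at most $btp^3\log n$ edges.
\end{lemma}

\begin{proof}
Let $a':=2\cdot1536^2a$ and $b:=17(a')^2$, and set
\[
\varepsilon:=1/128,\qquad \ell:=16p^2,\qquad \Delta:=a'tp^5,\qquad s:=17p\Delta .
\]
Then $\Delta ps=bt^2p^{12}\le D$. In particular, $s\le D$, and both $\log\Delta$ and $\log(2t)$ are at most $p$.

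Starting from $K$, repeatedly delete a nonempty set $A$ of at most $D$ vertices that has at most $\varepsilon|A|$ edges to the rest of the current multigraph. By hypothesis, this cannot exhaust $K$. We are left with a multigraph $K'$ on $m\ge1$ vertices in which
\begin{equation}\label{eq:expansion}
\text{more than $\varepsilon|A|$ edges leave each set $A$ with $1\le|A|\le D$.}
\end{equation}

Consider a ball $B$ in any subgraph of $K'$. If more than $\varepsilon|B|/4$ edges of that subgraph leave $B$, then increasing the radius by one multiplies its size by at least $1+1/(512p)$. Also, $(1+1/(512p))^\ell\ge2^{p/32}>D$. This proves the following.
\begin{itemize}
\item[$(*)$] In any subgraph of $K'$, a ball of radius $\ell$ with at most $D$ vertices contains a nonempty set $A$ that is left by at most $\varepsilon|A|/4$ edges of that subgraph.
\end{itemize}
By $(*)$ and \eqref{eq:expansion}, every ball of radius $\ell$ in $K'$ has more than $D$ vertices. Some large ball also survives the deletion of a few vertices.

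\begin{claim}\label{cl:ball}
If $U\subseteq V(K')$ and $|U|\le m/(512p)$, then some ball of radius $\ell$ in $K'-U$ has more than $D$ vertices.
\end{claim}

\begin{proof}
Otherwise, repeated use of $(*)$ gives a $D$-partition of $V(K')\setminus U$ crossed by at most $\varepsilon m/4$ edges. Summing \eqref{eq:expansion} over its parts yields
\[
\varepsilon(m-|U|)<\varepsilon m/2+p|U|\le3\varepsilon m/4 .
\]
Thus $|U|>m/4$, a contradiction.
\end{proof}

We now partition $V(K')$ into trees of similar sizes. Take a maximal collection of disjoint trees in $K'$, each with exactly $s$ vertices and radius at most $\ell$. Every ball of radius $\ell$ contains such a tree, so every vertex is within distance $\ell$ of the collection. We can thus extend the collection to a spanning forest whose components have at least $s$ vertices and radius at most $2\ell$. Delete edges from this forest for as long as all components keep at least $s$ vertices, and call the final components \emph{cells}.

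Each cell is a tree of diameter at most $4\ell$. Each of its edges has a side with fewer than $s$ vertices. Orienting every edge away from such a side and considering a sink, we see that the cell has at most $1+p(s-1)\le ps$ vertices.

Next, take a maximal collection of vertex-disjoint paths in $K'$, called \emph{connectors}, subject to the following conditions:
\begin{itemize}
\item each connector has length at most $\ell$ and has its ends in two different cells;
\item no two connectors join the same pair of cells;
\item each cell contains ends of at most $\Delta$ connectors.
\end{itemize}
Connectors may pass through any cells. Let $\Gamma$ be the simple graph whose vertices are the cells and whose edges are the pairs joined by connectors. Let $U$ be the set of vertices of $K'$ that lie on a connector or in a cell of degree $\Delta$ in $\Gamma$. Since $\ell+1\le17p^2=ps/\Delta$,
\[
|U|\le(\ell+1)\|\Gamma\|+\frac{2\|\Gamma\|}{\Delta}\,ps\le\frac{3ps}{\Delta}\,\|\Gamma\| .
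\]

Suppose that $|U|\le m/(512p)$, and let $v$ be the center of a ball given by Claim~\ref{cl:ball}. The cell of $v$ has fewer than $\Delta$ neighbors in $\Gamma$. Together with these neighbors, it covers at most $\Delta ps\le D$ vertices. So the ball contains a vertex $w$ in some other cell, and a shortest $v$--$w$ path in $K'-U$ can be added as a connector. This contradicts maximality. Hence $|U|>m/(512p)$, and since $|\Gamma|\le m/s$, we get
\[
\|\Gamma\|>d\,|\Gamma|,\qquad\text{where }d:=\frac{\Delta}{1536p^2}.
\]
We have $d^2=2atp\Delta\ge a(2t)\Delta\log\Delta$. By Lemma~\ref{lem:dense}, $\Gamma$ has a subgraph $\Gamma'$ of treewidth at least $2t$ with at most $2atp\log n$ edges.

Fix a root in each cell of $\Gamma'$, and assign each connector of $\Gamma'$ to one of the two cells it joins. For a cell $A$ of $\Gamma'$, let $B_A$ consist of its root, the paths in $A$ from the root to the ends of the connectors of $\Gamma'$ in $A$, and the connectors assigned to $A$. These subgraphs are connected, and those of adjacent cells intersect. Their ply is at most $2$, as each vertex lies in one cell and on at most one connector. By Lemma~\ref{lem:lift}, their union has treewidth at least $t$. It has at most $9\ell\|\Gamma'\|\le288atp^3\log n\le btp^3\log n$ edges.
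\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:tech}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $a$ and $b$ be the constants of Lemmas~\ref{lem:dense} and~\ref{lem:sparse}. For an absolute constant $c_0$, let
\[
p:=\lceil c_0\log r\rceil,\qquad t:=2pr,\qquad D:=bt^2p^{12}=4br^2p^{14}.
\]
Since $\log(D+1)\le2\log r+14\log p+\log(8b)$, we can choose $c_0$ so that $p\ge32\log(D+1)+1$ for all $r\ge2$. Note that $D=O(r^2\log^{14}r)$. Given $G$, $S$, and $n>D$ as in the theorem, let
\[
M:=512^2atp^3,\qquad d:=\frac{M}{512p},\qquad \sigma:=btp^3\log n .
\]
Then $t\le M\le D$, so $\log t\le\log M\le p$. Also $d\ge p$ and $d^2=atpM\ge atM\log M$.

Let $K$ and $(Q_e)_{e\in E}$ be given by Lemma~\ref{lem:game}, where $E:=E(K)$. We have $|E|\le pn/2\le n^2$. Choose a first end of each path, and apply Lemma~\ref{lem:trim} to obtain segments $Q'_e$ and their intersection graph $J$. Each $Q'_e$ starts in $S$.

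Call a set $I\subseteq E$ \emph{good} if $|I|\le\sigma$ and the graph $G_I:=\bigcup_{e\in I}Q'_e$ has an $S$-bramble of order greater than $r$. Take a maximal collection $I_1,\dots,I_k$ of good sets such that $G_{I_1},\dots,G_{I_k}$ are vertex-disjoint. Let $X$ consist of the elements of these sets and their neighbors in $J$. Then
\begin{equation}\label{eq:X}
|X|\le k\sigma(M+1),
\end{equation}
and by maximality, $E\setminus X$ contains no good set.

\begin{claim}\label{cl:few}
At most $2|X|+n/256$ elements $e\in E$ satisfy $Q'_e\ne Q_e$.
\end{claim}

\begin{proof}
Suppose that $\|J-X\|>d|E|$. By Lemma~\ref{lem:dense} with $\Delta=M$, the graph $J-X$ has a subgraph of treewidth at least $t$ with at most $at\log t\log(n^2)\le2atp\log n$ edges. After we discard its isolated vertices, it has at most $4atp\log n\le\sigma$ vertices. The segments have ply at most $p$ and $t\ge pr$, so its vertex set is good by Lemma~\ref{lem:lift}. This is a contradiction.

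Hence $\|J\|\le M|X|+d|E|$. By Lemma~\ref{lem:trim}, the number of shortened paths is at most
\[
2|X|+\frac{2(d+p)|E|}{M}\le2|X|+\frac{2dpn}{M}=2|X|+\frac n{256}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:big}
$|X|>n/768$.
\end{claim}

\begin{proof}
Suppose not. Delete from $K$ every edge $e$ such that $e\in X$ or $Q'_e\ne Q_e$. By Claim~\ref{cl:few}, at most $3|X|+n/256\le n/128$ edges are deleted. Every $D$-partition of $S$ is thus still crossed by more than $n/128$ edges. By Lemma~\ref{lem:sparse}, the remaining multigraph has a subgraph $K^*$ of treewidth at least $t=2pr$ with at most $\sigma$ edges. We may assume that $K^*$ has no isolated vertices.

For $v\in V(K^*)$, let $B_v$ be the union of the paths $Q'_e=Q_e$ over the edges $e$ of $K^*$ at $v$. Then $B_v$ is connected and contains $v\in S$, and $B_u$ meets $B_v$ whenever $u$ and $v$ are adjacent in $K^*$. Each path is used for two vertices, so the family has ply at most $2p$. By Lemma~\ref{lem:lift}, $E(K^*)$ is a good subset of $E\setminus X$, a contradiction.
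\end{proof}

By \eqref{eq:X} and Claim~\ref{cl:big}, we have $k>n/(768\,\sigma(M+1))$. Finally,
\[
\sigma(M+1)=O(t^2p^6\log n)=O(r^2(\log r)^8\log n),
\]
so $G_{I_1},\dots,G_{I_k}$ are the required subgraphs.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
Let $\F$ be the family of connected subgraphs of $G$ of treewidth at least $r$, and let $S=V(G)$. If $\nu(\F)<k$, then Theorems~\ref{thm:duality} and~\ref{thm:general} give $\tw(G)<\tau(\F)+r=O(\varphi_r(k))$.
\end{proof}

For Corollary~\ref{cor:rooted} we need a rooted form of the Grid Minor Theorem, which builds on work of Marx, Seymour, and Wollan~\cite{MSW}. Let $g(\ell)$ be the largest treewidth of a graph with no $\ell\times\ell$ grid minor. By~\cite{CC16}, $g$ is bounded by a polynomial.

\begin{theorem}[Hodor, La, Micek, and Rambaud {\cite[Theorem~8]{HLMR}}]\label{thm:rootedgrid}
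Let $H$ be a plane graph, let $T$ be a set of vertices on its outer face, and let $r:=3g(98304|H|^4)+2$. Suppose that $(G,S)$ has no $(H,T)$-model. Then there are a set $U$ with $S\subseteq U\subseteq V(G)$ and a tree-decomposition of $G[U]$ with bags of size at most $r$, such that the neighborhood of each component of $G-U$ is contained in a bag.
\end{theorem}

We extend this to a tree-decomposition of $G$. For each component $W$ of $G-U$, attach a \emph{new leaf} with bag $V(W)\cup N(W)$ to an original node whose bag contains $N(W)$. The \emph{core} of a node is the intersection of its bag with $U$. Every core has at most $r$ vertices, and the following holds.
\begin{itemize}
\item[$(\dagger)$] If a connected subgraph meets the bag of a node but not its core, then this node is a new leaf and the subgraph lies in the corresponding component of $G-U$. In particular, it avoids $S$.
\end{itemize}

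\begin{proof}[Proof of Corollary~\ref{cor:rooted}]
We may assume $k\ge1$ and, by Theorem~\ref{thm:main}, that $T\ne\emptyset$. By adding bridges between components, extend $H$ to a connected plane graph $H'$ on the same vertex set, with $T$ still on the outer face. Let $r$ be as in Theorem~\ref{thm:rootedgrid}.

Let $\F$ be the family of connected subgraphs of $G$ that contain an $(H',T)$-model. Its members meet $S$, and $\nu(\F)\le k$. A subgraph of $G$ containing no member of $\F$ has a tree-decomposition as above. By the Helly property of subtrees, for any $S$-bramble in this subgraph, some bag meets all its members. By $(\dagger)$, so does the corresponding core, and hence the bramble has order at most $r$. Theorem~\ref{thm:general} therefore gives a set $Y$ of $O(\varphi_r(k))$ vertices such that $G_1:=G-Y$ has no $(H',T)$-model. If $H$ is connected, we are done.

In general, let $H_1,\dots,H_s$ be the components of $H$, let $T_i:=T\cap V(H_i)$, and let $q:=k+1$. Take the set $U$ and the extended tree-decomposition for $(G_1,S\setminus Y)$. Call $i$ \emph{rare} if $G_1$ does not have $2sq$ models of $(H_i,T_i)$ with disjoint traces. Some index is rare by Lemma~\ref{lem:trees}(ii).

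By Lemma~\ref{lem:trees}(i), a set $X$ of at most $2s^2q$ nodes meets the traces of all $(H_i,T_i)$-models with $i$ rare. Let $Y'$ be the union of the cores of these nodes, so $|Y'|\le2s^2qr$. Let $G_2$ be the union of the components of $G_1-U$ that correspond to new leaves in $X$. By $(\dagger)$, if $i$ is rare then every $(H_i,T_i)$-model in $G_1-Y'$ lies in $G_2$. As $G_2$ avoids $S$, the set $Y\cup Y'$ meets all $(H,T)$-models if $T_i\ne\emptyset$ for some rare $i$.

So suppose that $T_i=\emptyset$ for all rare $i$, and let $H^*$ be the union of these components $H_i$. We claim that $\nu_{H^*}(G_2)\le k$. Otherwise, take $q$ disjoint $H^*$-models in $G_2$. They lie in at most $sq$ components of $G_1-U$, so their traces consist of at most $sq$ new leaves in total. For each $i$ that is not rare, there are still $sq$ models of $(H_i,T_i)$ whose traces are disjoint and avoid these leaves. By Lemma~\ref{lem:trees}(ii), we can choose $q$ of them for each such $i$, all disjoint. Together with the $H^*$-models, they form $q=k+1$ disjoint $(H,T)$-models, a contradiction.

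By Theorem~\ref{thm:main}, a set $Y''$ of at most $|H|^{O(1)}k\log(k+1)$ vertices meets all $H^*$-models in $G_2$. Then $Y\cup Y'\cup Y''$ meets all $(H,T)$-models in $(G,S)$. It has the required size, since $s\le|H|$ and $r$ is bounded by a polynomial in $|H|$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CHJR} W. Cames van Batenburg, T. Huynh, G. Joret, and J.-F. Raymond. A tight \ep{} function for planar minors. \emph{Advances in Combinatorics} 2019:2.

\bibitem{CC13} C. Chekuri and J. Chuzhoy. Large-treewidth graph decompositions and applications. \emph{Proc.\ STOC 2013}, 291--300.

\bibitem{CC16} C. Chekuri and J. Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63 (2016), Article 40.

\bibitem{CGGGLS} M. Chudnovsky, J. Geelen, B. Gerards, L. Goddyn, M. Lohman, and P. Seymour. Packing non-zero $A$-paths in group-labelled graphs. \emph{Combinatorica} 26 (2006), 521--532.

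\bibitem{CT} J. Chuzhoy and Z. Tan. Towards tight(er) bounds for the excluded grid theorem. \emph{J. Combin. Theory Ser. B} 146 (2021), 219--265.

\bibitem{DJMM} V. Dujmovi\'c, G. Joret, P. Micek, and P. Morin. Tight bound for the \ep{} property of tree minors. arXiv:2403.06370.

\bibitem{DHMMRS} M. Dumas, J. Hodor, T. Mazur, P. Micek, C. Rambaud, and G. Stamoulis. Invitation to torso parameters of annotated graphs. arXiv:2610.25905.

\bibitem{EP} P. Erd\H{o}s and L. P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{FJTW} S. Fiorini, G. Joret, D. O. Theis, and D. R. Wood. Small minors in dense graphs. \emph{European J. Combin.} 33 (2012), 1226--1245.

\bibitem{GNTT} A. Gir\~ao, S. Norin, Y. Tamitegama, and J. Tan. Two relaxations of the dominating Hadwiger's conjecture. arXiv:2608.12126.

\bibitem{GM} M. Grohe and D. Marx. On tree width, bramble size, and expansion. \emph{J. Combin. Theory Ser. B} 99 (2009), 218--228.

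\bibitem{Haj} M. Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755.

\bibitem{HW} D. J. Harvey and D. R. Wood. Average degree conditions forcing a minor. arXiv:1506.01775.

\bibitem{HLMR} J. Hodor, H. La, P. Micek, and C. Rambaud. Quickly excluding an apex-forest. arXiv:2404.17306. (Theorem~8 is Theorem~3.3 in the journal version.)

\bibitem{KKOV} R. Khandekar, S. Khot, L. Orecchia, and N. Vishnoi. On a cut-matching game for the sparsest cut problem. Technical report, University of California, Berkeley, 2007.

\bibitem{KRV} R. Khandekar, S. Rao, and U. Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM} 56 (2009), Article 19.

\bibitem{Mad} W. Mader. \"Uber die Maximalzahl kreuzungsfreier $H$-Wege. \emph{Arch. Math.} 31 (1978), 387--402.

\bibitem{MSW} D. Marx, P. Seymour, and P. Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122 (2017), 428--437.

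\bibitem{Mon} R. Montgomery. Logarithmically-small minors and topological minors. arXiv:1309.7886.

\bibitem{MNSW} F. Mousset, A. Noever, N. \v{S}kori\'c, and F. Weissenberger. A tight \ep{} function for long cycles. \emph{J. Combin. Theory Ser. B} 125 (2017), 21--32.

\bibitem{RW} B. Reed and D. R. Wood. Polynomial treewidth forces a large grid-like-minor. \emph{European J. Combin.} 33 (2012), 374--379.

\bibitem{RS} N. Robertson and P. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\bibitem{RST} N. Robertson, P. Seymour, and R. Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{ST} P. Seymour and R. Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\bibitem{Tom} I. Tomon. Robust (rainbow) subdivisions and simplicial cycles. \emph{Advances in Combinatorics}, 2024.

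\end{thebibliography}

\end{document}
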